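\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{tabel}{\begin{enumerate}[label={\rm\bf\Roman*.},leftmargin=1.1cm]}{\end{enumerate}}

\newcommand{\Ri}{{\bf R}}
\newcommand{\one}{{\bf 1}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\ct}{\mathcal{T}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\card}{card}

\begin{document}

\begin{center}
{\Large\bf Sharp core criteria for degenerate elliptic operators}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Consider a symmetric divergence-form operator on $\Ri^d$ whose coefficient
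matrix $C$ is bounded and positive semidefinite, with no restriction on its
degeneracy, and let $1<p<\infty$.
We prove that $C_c^\infty(\Ri^d)$ is a core for the operator on $L_p(\Ri^d)$
if $C\in W^{2,p}_\loc$.
In particular $C\in W^{2,2}_\loc$ gives essential self-adjointness.
The exponent is optimal in every dimension.
If $d\geq3$ then a factorization $C=\sigma\sigma^T$ with
$\sigma\in W^{1,q}_\loc$ guarantees the core property exactly when
$1/p\geq 1/2+1/q$.
The first result rests on a Kato inequality for distributional solutions of
degenerate equations with Sobolev coefficients.
\end{abstract}

\section{Introduction}\label{S1}

Ter Elst, Robinson and Sikora \cite{ERS} studied the subspaces $L_2(\Omega)$
which are invariant under the semigroup generated by a degenerate elliptic
operator with Lipschitz coefficients.
They characterized these subspaces by means of flows, provided the test
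functions form a core for the operator.
The proviso is the basic uniqueness question of the subject, since it asks
whether the differential expression determines the evolution.
The classical answer is affirmative if the coefficients have two bounded
derivatives, and it is negative for some Lipschitz coefficients.
In this paper we find the exact amount of Sobolev regularity that is needed,
both for the coefficient matrix and for its square root.

First we fix the setting.
All functions are real valued.
Let $C=(c_{kl})$ be a symmetric positive semidefinite matrix with entries in
$L_\infty(\Ri^d)\cap W^{1,2}_\loc(\Ri^d)$ and set
\[
H_0\varphi=-\sum_{k,l=1}^d\partial_k\,c_{kl}\,\partial_l\varphi ,
\qquad \varphi\in C_c^\infty(\Ri^d).
\]
The Friedrichs extension $H$ of $H_0$ generates a submarkovian semigroup $S$
(see \cite{FOT}), which acts consistently and contractively on all the
$L_p$-spaces.
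For $1<p<\infty$ write $S_t=e^{-tH_p}$ on $L_p(\Ri^d)$ and let $p'$ be the dual
exponent, so that $H_p^*=H_{p'}$.
If $c_{kl}\in W^{1,p}_\loc(\Ri^d)$, as will always be the case, then $H_p$
extends $H_0$.
By the Hahn--Banach theorem $C_c^\infty(\Ri^d)$ is then a core for $H_p$ if and
only if $u=0$ is the only element of $L_{p'}(\Ri^d)$ with
\begin{equation}\label{edefect}
(u,(I+H_0)\varphi)=0\qquad\mbox{for all }\varphi\in C_c^\infty(\Ri^d).
\end{equation}
For $p=2$ this is the essential self-adjointness of $H_0$.
The principal result is the following.

\begin{thm}\label{tmain}
Let $1<p<\infty$ and $d\geq1$.
\begin{tabel}
\item
If $c_{kl}\in W^{2,p}_\loc(\Ri^d)$ for all $k,l$ then $C_c^\infty(\Ri^d)$ is a
core for $H_p$.
\item
If $1\leq q<p$ then there are coefficients in
$W^{1,\infty}(\Ri^d)\cap W^{2,q}_\loc(\Ri^d)$ for which $C_c^\infty(\Ri^d)$ is
not a core for $H_p$.
\end{tabel}
\end{thm}

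The condition does not involve the dimension, the rank of $C$ or the set on
which $C$ degenerates.
For $d\geq 2p$ it does not even force the coefficients to be continuous.

Secondly, suppose that $C=\sigma\sigma^T$, where $\sigma$ is a bounded
$d\times N$ matrix with columns $\sigma_1,\ldots,\sigma_N$.
Then $H_0=\sum_jX_j^*X_j$ with $X_j=\sigma_j\cdot\nabla$, and one can ask
instead for a condition on the first derivatives of these vector fields.
We write $C^1_b$ for the bounded functions with bounded continuous gradient.

\begin{thm}\label{troot}
Let $1<p<\infty$ and $2\leq q\leq\infty$.
\begin{tabel}
\item
If $1/p\geq1/2+1/q$ and $C=\sigma\sigma^T$ with
$\sigma\in W^{1,q}_\loc(\Ri^d)$ then $C_c^\infty(\Ri^d)$ is a core for $H_p$.
\item
If $1/p<1/2+1/q$ and $d\geq3$ then there is a $\sigma\in W^{1,q}_\loc(\Ri^d)$
such that $C=\sigma\sigma^T\in C^1_b(\Ri^d)$ and $C_c^\infty(\Ri^d)$ is not a
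core for $H_p$.
\end{tabel}
\end{thm}

Thus $\sum_jX_j^*X_j$ is essentially self-adjoint for every finite family of
bounded, locally Lipschitz, vector fields.
This case has no margin in either exponent.

\begin{thm}\label{tend}
Let $d\geq3$.
\begin{tabel}
\item
There is a $\sigma\in C^1_b(\Ri^d)$ such that, with $C=\sigma\sigma^T$, the
space $C_c^\infty(\Ri^d)$ is not a core for $H_p$ for any $2<p<\infty$.
\item
For each increasing $\Phi\colon[0,\infty)\to[0,\infty)$ there is a
$\sigma\in W^{1,2}_\loc(\Ri^d)$ such that $\Phi(|\nabla\sigma|)$ is locally
integrable, $C=\sigma\sigma^T\in C^1_b(\Ri^d)$ and $H_0$ is not essentially
self-adjoint.
\end{tabel}
\end{thm}

If $C\in W^{2,p}_\loc$ then $C^{1/2}\in W^{1,2p}_\loc$ (see Lemma~\ref{lroot}).
But Theorem~\ref{troot}.II shows that this information alone cannot give
Theorem~\ref{tmain}.I.
The additional ingredient is a degenerate version of Kato's inequality
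\cite{Kat}, which does not need symmetry.

\begin{thm}\label{tkato}
Let $U\subseteq\Ri^d$ be open and $1<p<\infty$.
Let $\sigma\in W^{1,2p}_\loc(U)$ and $b\in W^{1,p}_\loc(U)$, and set
$a=\sigma\sigma^T$ and
$L=\sum_{k,l}a_{kl}\,\partial_k\partial_l+\sum_kb_k\,\partial_k$.
Suppose $u\in L_{p',\loc}(U)$ and $f\in L_{1,\loc}(U)$ satisfy
$(u,L\varphi)=(f,\varphi)$ for all $\varphi\in C_c^\infty(U)$.
Then
\[
(|u|,L\chi)\geq\int_{\{u\neq0\}}\chi\,f\,\sgn u-\int_{\{u=0\}}\chi\,|f|
\]
for all non-negative $\chi\in C_c^\infty(U)$.
\end{thm}

We next compare these statements with earlier work.

First, the core property on $L_p$ was proved by Wong-Dzung \cite{WD} for
$C^2$-coefficients with bounded second derivatives.
For $W^{2,\infty}$-coefficients see \cite{Rob}, Section~6, and \cite{Ouh},
Theorem~5.2, if $p=2$, and Do \cite{Do} for other $p$ and for complex
coefficients.
Section~4 of \cite{ERS} allows the matrix to be of class $W^{2,\infty}$ in one
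region and Lipschitz and invertible in another.
Then $C^{1/2}$ is locally Lipschitz, so this criterion is contained in
Theorem~\ref{troot}.I.
The journal version \cite{ERS2} has further criteria of a mixed type.
Sharp results are known in one dimension (see \cite{CMP}), and
Theorem~\ref{tmain}.II merely uses the standard one-dimensional example.
The lack of comparable results in higher dimensions is stressed in the
introduction of \cite{Do}.
For non-degenerate operators, conditions of $L_4$-type on the first
derivatives of the coefficients are classical criteria for essential
self-adjointness (see \cite{Fre} and \cite{PS}).
Theorem~\ref{tend}.II shows that no such condition on $\nabla\sigma$ survives
in the degenerate case.

Secondly, there is an extensive theory of degenerate Fokker--Planck equations
with Sobolev coefficients, modelled on the work of DiPerna and Lions \cite{DL}.
Le Bris and Lions \cite{LBL} proved uniqueness of bounded solutions which are
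assumed to have finite energy.
Trevisan \cite{Tre}, Theorem~3.1, treats $a\in W^{2,p}$ by energy estimates,
for solutions in $L_r$ with $r\geq2p'$.
This range contains $r=2$ only if $p=\infty$.
The coupling arguments of R\"ockner and Zhang \cite{RZ}, Li and Luo \cite{LL}
and Li and Mu \cite{LM} apply to solutions which are probability measures.
A solution of (\ref{edefect}), however, has no sign and no a priori energy
bound.
Theorem~\ref{tkato} handles such solutions at the exponent $r=p'$.

Thirdly, the proofs use several known ideas.
The logarithmic modulus in Section~\ref{S2} goes back to Crippa and De Lellis
\cite{CDL}.
Seis \cite{Sei} applied the corresponding Kantorovich--Rubinstein norm to
signed solutions of first-order equations.
We combine his approach with one step of the synchronous coupling used in
\cite{RZ} and \cite{LL}, and with the observation that the second-order
commutator is negligible against Lipschitz functions.
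Proposition~\ref{preg} is a degenerate counterpart of a regularity theorem of
Bonicatto, Ciampa and Crippa \cite{BCC}.
The examples in Section~\ref{S4} combine oscillation and concentration, as
does the convex integration of Modena and Sz\'ekelyhidi \cite{MS} for the
transport equation.

Theorem~\ref{tkato} is proved in Section~\ref{S2}, the core criteria in
Section~\ref{S3} and their sharpness in Section~\ref{S4}.
Section~\ref{S5} returns to flows and invariance.
We do not decide whether the range in Theorem~\ref{troot}.I is optimal for
$d=2$.

\section{Kato's inequality}\label{S2}

This section contains the proof of Theorem~\ref{tkato}.
Fix a non-negative $\tau\in C_c^\infty(\Ri^d)$ of integral one and set
$\tau_n(x)=n^d\tau(nx)$.
We need two published facts.
The first is the commutator lemma, \cite{DL} Lemma~II.1.
Here $w\,\partial_lv$ means $\partial_l(wv)-v\,\partial_lw$.

\begin{lemma}\label{lcomm}
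Let $1\leq q\leq\infty$ and $1\leq r,s<\infty$ with $1/q+1/r=1/s$.
If $w\in W^{1,q}_\loc(\Ri^d)$ and $v\in L_{r,\loc}(\Ri^d)$ then
$w\,\partial_l(\tau_n*v)-\tau_n*(w\,\partial_lv)\to0$ in $L_{s,\loc}(\Ri^d)$.
Equivalently, $\partial_l(w\,(\tau_n*v))-\tau_n*\partial_l(wv)\to0$ in
$L_{s,\loc}(\Ri^d)$.
\end{lemma}

The second is that for each $w\in W^{1,s}(\Ri^d)$ with $1<s<\infty$ there is a
non-negative $g\in L_s(\Ri^d)$ such that
\begin{equation}\label{ehaj}
|w(x)-w(y)|\leq(g(x)+g(y))\,|x-y|
\end{equation}
for all $x,y$ outside a null set (see \cite{Haj}).
By averaging, the pair $\tau_n*w$, $\tau_n*g$ satisfies (\ref{ehaj})
everywhere.

For $\eps>0$ and $s\geq0$ define $\omega_\eps(s)=\eps\log(1+e^{3/\eps}s)$.
This function is increasing, concave and subadditive, and
\begin{equation}\label{elog}
\omega_\eps((1+h)s)\leq\omega_\eps(s)+\eps\,h\qquad(h,s\geq0).
\end{equation}
Let $\ck_\eps$ be the set of all $\varphi\colon\Ri^d\to[-1,1]$ with
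$|\varphi(x)-\varphi(y)|\leq\omega_\eps(|x-y|)$ for all $x,y$.
Its elements are Lipschitz with constant $\omega_\eps'(0)$.
Conversely, each Lipschitz function $\psi\colon\Ri^d\to[-1,1]$ lies in
$\ck_\eps$ for all small $\eps$.
Indeed, if $M>0$ is a Lipschitz constant then $\omega_\eps(2/M)\to3$ as
$\eps\to0$, and once $\omega_\eps(2/M)\geq2$ concavity gives
$\omega_\eps(s)\geq(Ms)\wedge2$.

If $v\in C_c^\infty(\Ri^d)$ then $\varphi\mapsto(v,\varphi)$ attains its
maximum on $\ck_\eps$, by the Arzel\`a--Ascoli theorem.
We call a point of maximum an {\em $\eps$-maximizer} for $v$.
Finally define the vector $Jv$ by
\[
(Jv)_k=\sum_{l=1}^d\partial_l(a_{kl}\,v)-b_k\,v ,
\]
so that $\divv J$ is the formal adjoint of $L$.
The key estimate is the following.

\begin{lemma}\label{lmax}
Suppose $\sigma\in W^{1,2p}(\Ri^d)$ and $b\in W^{1,p}(\Ri^d)$.
Then there is a $c>0$ such that
\[
-\int Jv\cdot\nabla\varphi\leq c\,\eps\,\|v\|_{p'}
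\]
for all $\eps>0$, all $v\in C_c^\infty(\Ri^d)$ and all $\eps$-maximizers
$\varphi$ for $v$.
\end{lemma}

\begin{proof}
First, let $\psi\colon\Ri^d\to[-1,1]$ and $\rho\geq0$ be continuous functions
with
\begin{equation}\label{enear}
|\psi(x)-\psi(y)|\leq\omega_\eps(|x-y|)+\rho(x)+\rho(y)
\end{equation}
for all $x,y$.
As in McShane's extension formula set
$\tilde\psi(x)=\inf_y\big(\psi(y)+\rho(y)+\omega_\eps(|x-y|)\big)$.
Then $\tilde\psi$ has modulus of continuity $\omega_\eps$.
The choice $y=x$ gives $\tilde\psi\leq\psi+\rho$, and (\ref{enear}) gives
$\tilde\psi\geq\psi-\rho$.
Truncation at $\pm1$ preserves these properties and produces an element of
$\ck_\eps$.
Since $\varphi$ is a maximizer it follows that
\begin{equation}\label{ecomp}
(v,\psi)-(v,\varphi)\leq(|v|,\rho).
\end{equation}

Secondly, let $w$ be a smooth bounded vector field with bounded gradient which
satisfies (\ref{ehaj}) everywhere, with $g$ continuous.
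Set $\varphi_t(x)=\varphi(x+tw(x))$ and $F(t)=(v,\varphi_t)$.
For small $|t|$ the map $x\mapsto x+tw(x)$ is a diffeomorphism.
Hence $F(t)=(v_t,\varphi)$, where $v_t(x)$ is smooth in $(t,x)$, is supported
in a fixed compact set and does not depend on $\varphi$.
Thus $F$ is smooth near $0$.
The $t$-derivatives of $v_t$ at $0$ are identified by using smooth functions in
place of $\varphi$, and one finds
\[
F'(0)=\int v\,w\cdot\nabla\varphi ,\qquad
F''(0)=-\sum_{k,l=1}^d\int\partial_l(w_kw_lv)\,\partial_k\varphi .
\]
Now let $t>0$ and write $z=x-y$, $\zeta=w(x)-w(y)$ and $G=g(x)+g(y)$.
Then $|z+t\zeta|\leq(1+tG)|z|$.
So by (\ref{elog}) the function $\psi=\varphi_t$ satisfies (\ref{enear}) with
$\rho=\eps tg$.
Moreover,
\[
\tfrac12\big(|z+t\zeta|+|z-t\zeta|\big)\leq(|z|^2+t^2|\zeta|^2)^{1/2}
\leq(1+t^2G^2/2)\,|z|
\]
and $G^2/2\leq g(x)^2+g(y)^2$.
So by concavity and (\ref{elog}) the function
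$\psi=\frac12(\varphi_t+\varphi_{-t})$ satisfies (\ref{enear}) with
$\rho=\eps t^2g^2$.
Apply (\ref{ecomp}) in both cases and let $t\downarrow0$.
This gives
\begin{equation}\label{eF}
F'(0)\leq\eps\,(|v|,g),\qquad F''(0)\leq2\eps\,(|v|,g^2).
\end{equation}

Thirdly, choose $g_0\in L_p$ for $b$ and $g_j\in L_{2p}$ for $\sigma_j$ as in
(\ref{ehaj}).
Use the first inequality of (\ref{eF}) with $w=\tau_n*b$ and the second with
$w=\tau_n*\sigma_j$ for each $j$, and add the results.
One may let $n\to\infty$, because $\nabla\varphi$ is bounded and
$(\tau_n*\sigma)(\tau_n*\sigma)^T\to a$ in $W^{1,p}$.
The lemma follows with $c=1+\|g_0+2\sum_jg_j^2\|_p$.
\end{proof}

\begin{prop}\label{pdiss}
Suppose $\sigma\in W^{1,2p}(\Ri^d)$ and $b\in W^{1,p}(\Ri^d)$.
Let $u\in L_{p'}(\Ri^d)$ have compact support, let $f\in L_1(\Ri^d)$ and assume
$(u,L\varphi)=(f,\varphi)$ for all $\varphi\in C_c^\infty(\Ri^d)$.
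Then $\|u\|_1\leq\|u-tf\|_1$ for all $t>0$.
\end{prop}

\begin{proof}
Set $u_n=\tau_n*u$ and $f_n=\tau_n*f$.
Then $f_n=\divv(\tau_n*Ju)$.
Moreover, $R_n=Ju_n-\tau_n*Ju$ tends to zero in $L_1$ by Lemma~\ref{lcomm},
since $a\in W^{1,p}$, $b\in L_p$ and the supports lie in a fixed compact set.
Fix $\eps>0$ and let $\varphi_n$ be an $\eps$-maximizer for $u_n$.
By Lemma~\ref{lmax}
\[
(f_n,\varphi_n)=-\int Ju_n\cdot\nabla\varphi_n+\int R_n\cdot\nabla\varphi_n
\leq c\,\eps\,\|u\|_{p'}+\omega_\eps'(0)\,\|R_n\|_1 .
\]
If $\psi\in\ck_\eps$ then
$(u_n,\psi)\leq(u_n,\varphi_n)\leq\|u-tf\|_1+t\,(f_n,\varphi_n)$.
In the limit $n\to\infty$ one obtains
\[
(u,\psi)\leq\|u-tf\|_1+t\,c\,\eps\,\|u\|_{p'} .
\]
Letting $\eps\to0$ shows that $(u,\psi)\leq\|u-tf\|_1$ for every Lipschitz
$\psi$ with $|\psi|\leq1$.
Now take the supremum over $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tkato}]
The square root of a non-negative test function is Lipschitz.
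Therefore $\tilde\sigma=\chi^{1/2}\sigma\in W^{1,2p}(\Ri^d)$ and
$\tilde b=\chi b+2a\nabla\chi\in W^{1,p}(\Ri^d)$.
The operator $\tilde L$ with these coefficients satisfies
$\tilde L\varphi=L(\chi\varphi)-\varphi\,L\chi$.
Set $\tilde u=u\,\one_{\supp\chi}$ and $\tilde f=\chi f-u\,L\chi\in L_1$.
Then $(\tilde u,\tilde L\varphi)=(\tilde f,\varphi)$ for all
$\varphi\in C_c^\infty(\Ri^d)$.
Proposition~\ref{pdiss} and dominated convergence give
\begin{align*}
0\leq\lim_{t\downarrow0}t^{-1}\big(\|\tilde u-t\tilde f\|_1-\|\tilde u\|_1\big)
&=-\int_{\{\tilde u\neq0\}}\tilde f\,\sgn\tilde u+\int_{\{\tilde u=0\}}|\tilde f|\\
&=(|u|,L\chi)-\int_{\{u\neq0\}}\chi f\,\sgn u+\int_{\{u=0\}}\chi\,|f| ,
\end{align*}
which is the assertion.
\end{proof}

One consequence is uniqueness of signed solutions of the Fokker--Planck
equation, with no hypothesis on the energy of the solution or on the
divergence of the coefficients.

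\begin{cor}\label{cfp}
Let $L$ be as in Theorem~{\rm\ref{tkato}}, with $U=\Ri^d$ and
$|\sigma(x)|+|b(x)|\leq c\,(1+|x|)$.
Then for given initial data the equation $\partial_tu=L^*u$ has at most one
distributional solution which lies in $L_1([0,T]\times\Ri^d)$ and in
$L_{p'}([0,T]\times K)$ for all compact~$K$.
\end{cor}

\begin{proof}
Extend the difference $u$ of two solutions by zero for $t<0$.
Then $(u,(\partial_t+L)\varphi)=0$ for all test functions on
$(-\infty,T)\times\Ri^d$.
Apply Theorem~\ref{tkato} on this set to the operator $\partial_t+L$ and the
test function $\alpha(t)\chi(x/R)$, where $\alpha,\chi\geq0$ and $\chi=1$ near
$0$.
The functions $L(\chi(\cdot/R))$ are uniformly bounded for $R\geq1$ and tend to
zero pointwise.
Hence $\int_0^T\alpha'(t)\,\|u(t)\|_1\,dt\geq0$.
On $[0,T)$ one may take $-\alpha'$ to be any non-negative element of
$C_c^\infty(0,T)$.
So $u=0$.
\end{proof}

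\section{Core properties}\label{S3}

Here we prove Statement~I of Theorems~\ref{tmain} and~\ref{troot}.
In the next two results we assume that $C=\sigma\sigma^T$ with
$\sigma\in L_\infty\cap W^{1,q}_\loc$ and $2<q\leq\infty$, and we define
$s\in[2,\infty)$ by $1/q+1/s=1/2$.
If $v\in L_{s,\loc}$ then $X_jv=\divv(\sigma_jv)-v\divv\sigma_j$ belongs to
$W^{-1,2}_\loc$.
If $\varphi\in C_c^\infty(\Ri^d)$ then $X_j\varphi$ is a compactly supported
element of $W^{1,2}$ and
\begin{equation}\label{epair}
(v,H_0\varphi)=\sum_{j=1}^N(X_jv,X_j\varphi)
\end{equation}
in the sense of this duality.

\begin{prop}\label{preg}
Let $s\leq r\leq\infty$ and $v\in L_{r,\loc}(\Ri^d)$.
Suppose that for each compact $K$ there is a $c_K$ with
$|(v,H_0\varphi)|\leq c_K\|\varphi\|_r$ for all $\varphi\in C_c^\infty(\Ri^d)$
supported in $K$.
Then $X_jv\in L_{2,\loc}(\Ri^d)$ for all $j$.
\end{prop}

\begin{proof}
Let $\chi\in C_c^\infty(\Ri^d)$ and $w=\chi v$.
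It suffices to show that $X_jw\in L_2$.

First, one has
\[
(w,H_0\varphi)=(v,H_0(\chi\varphi))-(v\,H_0\chi,\varphi)
+2\sum_j(v\,X_j\chi,X_j\varphi),
\]
and the functions $v\,H_0\chi$ and $v\,X_j\chi$ are in $L_2$ and have compact
support.
Only the values of $\sigma$ near $\supp\chi$ enter this identity.
So after multiplying by a cut-off we may assume that $\sigma$ has compact
support.
Then $X_j$ is continuous from $W^{2,s}$ to $W^{1,2}$ and from $L_s$ to
$W^{-1,2}$.
By (\ref{epair})
\begin{equation}\label{ebound}
\Big|\sum_j(X_jw,X_j\varphi)\Big|
\leq c\,\Big(\|\varphi\|_r+\sum_j\|X_j\varphi\|_2\Big)
\end{equation}
for all $\varphi\in C_c^\infty(\Ri^d)$.
This extends to all $\varphi\in W^{2,s}\cap L_r$, because cutting off and
mollifying do not increase the $L_r$-norm.

Secondly, for $0<\eta\leq1$ set
\[
\varphi=(I-\eta\Delta)^{-1}w\in W^{2,s},\qquad
\psi_j=(I-\eta\Delta)^{-1}X_jw\in W^{1,2}.
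\]
From now on constants are independent of $\eta$.
One has $\|\varphi\|_r\leq\|w\|_r$, and the Mikhlin multiplier theorem gives
\begin{equation}\label{emik}
\eta^{1/2}\|\nabla\varphi\|_s+\eta\,\|\nabla^2\varphi\|_s\leq c\,\|w\|_s .
\end{equation}
Equip $W^{1,2}$ with the inner product
$[\psi,\zeta]=(\psi,\zeta)+\eta\,(\nabla\psi,\nabla\zeta)$ and denote the norm
by $\|\cdot\|_{(\eta)}$.
The identity
\[
(I-\eta\Delta)X_j\varphi-X_j(I-\eta\Delta)\varphi
=-\eta\sum_{m=1}^d\Big(\partial_m\big((\partial_m\sigma_j)\cdot\nabla\varphi\big)
+(\partial_m\sigma_j)\cdot\nabla\partial_m\varphi\Big)
\]
holds in $W^{-1,2}$ for test functions, and hence on $W^{2,s}$ by continuity.
For our choice of $\varphi$ the left side is
$(I-\eta\Delta)(X_j\varphi-\psi_j)$.
Pair it with $\zeta\in W^{1,2}$ and use H\"older's inequality to find
\[
|[X_j\varphi-\psi_j,\zeta]|
\leq c\,\|\nabla\sigma_j\|_q\,
\big(\eta\,\|\nabla\varphi\|_s\|\nabla\zeta\|_2
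+\eta\,\|\nabla^2\varphi\|_s\|\zeta\|_2\big).
\]
Therefore $\|X_j\varphi-\psi_j\|_{(\eta)}\leq c$ by (\ref{emik}).

Thirdly, $[\psi_j,X_j\varphi]=(X_jw,X_j\varphi)$.
Hence (\ref{ebound}) gives
\[
\sum_j\|\psi_j\|_{(\eta)}^2
=\sum_j(X_jw,X_j\varphi)+\sum_j[\psi_j,\psi_j-X_j\varphi]
\leq c\,\Big(1+\sum_j\|\psi_j\|_{(\eta)}\Big).
\]
So the $\psi_j$ are bounded in $L_2$.
As $\eta\to0$ they converge to $X_jw$ as distributions.
Thus $X_jw\in L_2$.
\end{proof}

Next we derive a Caccioppoli inequality.
Fix $1<p<\infty$ and define $\gamma(t)=\exp(-t^{1-p'})$ for $t>0$ and
$\gamma(t)=0$ for $t\leq0$.
Then $\gamma$ is smooth, $0\leq\gamma\leq1$, the derivative $\gamma'$ is
bounded and non-negative, and
\begin{equation}\label{egamma}
\gamma(t)^2\leq\gamma(t)=(p-1)\,t_+^{p'}\,\gamma'(t).
\end{equation}

\begin{lemma}\label{lcacc}
Let $v\in L_{s,\loc}$ with $X_jv\in L_{2,\loc}$ for all $j$.
Let $w\in L_{1,\loc}$, $\chi\in C_c^\infty(\Ri^d)$ and $\alpha\in\Ri$.
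Suppose $(w,\varphi)+(v,H_0\varphi)\leq\alpha$ for all
$\varphi\in C_c^\infty(\Ri^d)$ with $0\leq\varphi\leq\chi^2$.
Then
\[
\int w\,\gamma(v)\,\chi^2\leq\alpha+(p-1)\sum_j\int v_+^{p'}\,|X_j\chi|^2 .
\]
\end{lemma}

\begin{proof}
Set $v_n=\tau_n*v$.
Then $v_n\to v$ almost everywhere, and $X_jv_n\to X_jv$ in $L_{2,\loc}$ by
Lemma~\ref{lcomm}.
Choose $\varphi=\gamma(v_n)\chi^2$, use (\ref{epair}) and let $n\to\infty$.
One obtains
\[
\int w\,\gamma(v)\chi^2
+\sum_j\int\Big(\gamma'(v)\,\chi^2\,|X_jv|^2
+2\gamma(v)\,\chi\,(X_jv)(X_j\chi)\Big)\leq\alpha .
\]
By (\ref{egamma}) the last integrand is at least $-(p-1)v_+^{p'}|X_j\chi|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{troot}.I]
The hypothesis implies that $q>2$ and $p'\geq s\geq2$.
Let $u\in L_{p'}$ satisfy (\ref{edefect}).
Since $u\in L_{p,\loc}$, Proposition~\ref{preg} applies with $r=p'$.
So $X_ju\in L_{2,\loc}$.
Then Lemma~\ref{lcacc}, with $v=w=u$ and $\alpha=0$, gives
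\begin{equation}\label{efinal}
\int u_+\,\gamma(u)\,\chi^2\leq(p-1)\sum_j\int u_+^{p'}\,|X_j\chi|^2
\end{equation}
for all $\chi\in C_c^\infty(\Ri^d)$.
Take $\chi=1$ near $0$ and replace it by $\chi(\cdot/R)$.
The right side is $O(R^{-2})$ because $\sigma$ is bounded.
Hence $u_+=0$.
The same argument applies to $-u$, so $u=0$.
\end{proof}

For Theorem~\ref{tmain} we also need the regularity of the square root.
This is a result of the type proved by Lions and Villani \cite{LV}, and we
include a proof.

\begin{lemma}\label{lroot}
If $1<p<\infty$ and $C\in W^{2,p}_\loc$ is bounded and positive semidefinite
then $C^{1/2}\in W^{1,2p}_\loc$.
\end{lemma}

\begin{proof}
After multiplication by a non-negative cut-off we may assume that $C$ has
compact support.
Set $A=\tau_n*C+n^{-1}I$ and fix $m\in\{1,\ldots,d\}$.
Let $G$ be the one-dimensional centred maximal function of
$\|\partial_m^2A\|$ in the variable $x_m$.
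Then $\|G\|_p$ is bounded uniformly in $n$.
If $\xi$ is a unit vector and $f=\xi\cdot A\xi$ then Taylor's formula gives
\[
0\leq f(x\pm te_m)\leq f(x)\pm t\,(\partial_mf)(x)+2t^2G(x)
\]
for all $t>0$.
Hence $|\xi\cdot(\partial_mA)\xi|^2\leq8\,(\xi\cdot A\xi)\,G$.
At a fixed point choose an orthonormal basis of eigenvectors $\xi_i$ of $A$,
with eigenvalues $\lambda_i$.
Taking $\xi=\xi_i$ and $\xi=(\xi_i\pm\xi_j)/\sqrt2$ one finds
$|(\partial_mA)_{ij}|^2\leq4(\lambda_i+\lambda_j)G$ in this basis.
Differentiation of $A=A^{1/2}A^{1/2}$ then yields
\[
|(\partial_mA^{1/2})_{ij}|
=(\lambda_i^{1/2}+\lambda_j^{1/2})^{-1}\,|(\partial_mA)_{ij}|\leq2G^{1/2}.
\]
So $\nabla A^{1/2}$ is bounded in $L_{2p}$ uniformly in $n$.
But $A^{1/2}\to C^{1/2}$ boundedly almost everywhere as $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tmain}.I]
Set $\sigma=C^{1/2}$ and $b_l=\sum_k\partial_kc_{kl}$.
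By Lemma~\ref{lroot} the operator $L=-H_0$ satisfies the hypotheses of
Theorem~\ref{tkato}.
Let $u\in L_{p'}$ satisfy (\ref{edefect}) and let $M\geq0$.
Since $\int H_0\varphi=0$ one has $(u-M,L\varphi)=(u,\varphi)$ for all test
functions.
Apply Theorem~\ref{tkato} to $u-M$ and add this equation to the resulting
inequality.
The contributions of the set $\{u=M\}$ cancel and one obtains
\begin{equation}\label{esub}
((u-M)_+,H_0\varphi)\leq-\int_{\{u>M\}}u\,\varphi\leq0
\end{equation}
for all non-negative $\varphi\in C_c^\infty(\Ri^d)$.

Now consider the bounded function $v=u_+\wedge M=u_+-(u-M)_+$.
A distribution with a sign is a Radon measure.
So $\varphi\mapsto(v,H_0\varphi)$ is a difference of Radon measures by
(\ref{esub}).
Therefore Proposition~\ref{preg} applies with $q=2p$ and $r=\infty$, and
$X_jv\in L_{2,\loc}$.

Next let $\chi,\varphi\in C_c^\infty(\Ri^d)$ with $0\leq\varphi\leq\chi^2$.
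Use (\ref{esub}) first at level $0$ for $\varphi$ and then at level $M$ for
$\chi^2-\varphi$.
This gives
\[
(u_+,\varphi)+(v,H_0\varphi)\leq-((u-M)_+,H_0\varphi)
\leq-((u-M)_+,H_0(\chi^2))=:\alpha_M .
\]
Hence Lemma~\ref{lcacc} implies that
\[
\int u_+\,\gamma(u_+\wedge M)\,\chi^2
\leq\alpha_M+(p-1)\sum_j\int u_+^{p'}\,|X_j\chi|^2 .
\]
But $\alpha_M\to0$ as $M\to\infty$, because $u\in L_{p'}$ and
$H_0(\chi^2)\in L_p$.
So (\ref{efinal}) is valid, and $u=0$ as before.
\end{proof}

\section{Counterexamples}\label{S4}

We begin with the familiar one-dimensional example (see \cite{CMP} and
\cite{ERS}, Section~1).

\begin{proof}[Proof of Theorem~\ref{tmain}.II]
First let $d=1$.
Choose $\alpha$ with $2-1/q<\alpha<2-1/p$ and set
$c(x)=|x|^\alpha(1+x^2)^{-\alpha/2}$.
Then $c\in W^{1,\infty}\cap W^{2,q}_\loc$.
Let $\chi\in C_c^\infty(\Ri)$ equal $1$ near $0$ and define
$u(x)=\chi(x)\,(\sgn x)\int_{|x|}^1c^{-1}$.
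Then $u\in L_{p'}$, since $(\alpha-1)p'<1$.
Moreover, $cu\to0$ at $0$ and $cu'=-1$ in a punctured neighbourhood of $0$.
Set $f=-(cu')'\in C_c^\infty(\Ri\setminus\{0\})$.
Integration by parts gives
\[
\int_0^\infty(u\,H_0\varphi-f\varphi)=\varphi(0)
=-\int_{-\infty}^0(u\,H_0\varphi-f\varphi)
\]
for all $\varphi\in C_c^\infty(\Ri)$.
So the continuous functional $\psi\mapsto(u,H_p\psi)-(f,\psi)$ on $D(H_p)$
vanishes on $C_c^\infty(\Ri)$.
The flow of $c\,\partial$ preserves $\Omega=(0,\infty)$.
Hence $\one_\Omega$ commutes with $S$ by the Lipschitz boundary case of
\cite{ERS}, Theorem~1.1, which is recalled in Section~\ref{S5}.
Thus $\one_\Omega\varphi\in D(H_p)$, and the functional takes the value
$\varphi(0)$ on this element.
Therefore $C_c^\infty(\Ri)$ is not a core.
If $d\geq2$ take $c_{11}(x)=c(x_1)$ and all other coefficients zero, multiply
$u$ and $f$ by a non-zero test function of the remaining variables, and let
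$\Omega$ be the half-space $\{x_1>0\}$.
\end{proof}

Theorems~\ref{troot}.II and~\ref{tend} come from a single construction.
Write points of $\Ri^d$ as $(x,y)\in\Ri\times\Ri^{d-1}$.
The operator will be $H_0=-\partial_x^2+X^*X$, with $X$ tangent to the
hyperplanes on which $x$ is constant.
We build approximate solutions of (\ref{edefect}) whose errors are carried by
finitely many of these hyperplanes and oscillate along them.
Each error is cancelled by switching on $X$ in thin slabs, at the cost of a new
error which oscillates faster and in a different direction.
We first treat the phases as independent variables $\theta_1,\theta_2,\ldots$
and choose the frequencies afterwards.

Let $\ct_k$ be the space of real trigonometric polynomials in
$\theta_1,\ldots,\theta_k$.
Let $\ct_k^0=\partial_{\theta_k}\ct_k$ be the subspace of those with mean zero
in $\theta_k$.
A {\em $k$-profile} is a finite sum of products $\lambda(x)Q(\theta)$ with
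$\lambda\in W^{1,\infty}(\Ri)$ and $Q\in\ct_k$.
For a parameter $0<\eps_k\leq1$ define
\[
Z_k=\partial_{\theta_k}+\eps_k\sin\theta_{k+1}\,\partial_{\theta_{k+1}},
\qquad M_k=Z_k^*Z_k ,
\]
where
$Z_k^*F=-\partial_{\theta_k}F-\eps_k\,\partial_{\theta_{k+1}}(F\sin\theta_{k+1})$.
Fix an even $\kappa\in C_c^\infty(-1,1)$ with $0\leq\kappa\leq1$ and
$\int\kappa^2=1$.

The data at stage $k$ are the following.
For each $j<k$ there are a number $\eps_j$, a function
$\nu_j\in C_c^\infty(\Ri)$ and a $(j+1)$-profile $F_j$.
Further there are a $k$-profile $U_k$, a finite set $A_k\subset(-1/2,1/2)$
disjoint from the supports of these $\nu_j$, and polynomials
$Q_{k,a}\in\ct^0_k$, such that
\begin{equation}\label{estage}
\Big(I-\partial_x^2+\sum_{j<k}\nu_j^2\,M_j\Big)U_k
=\sum_{j<k}F_j+\sum_{a\in A_k}\delta_a\,Q_{k,a}.
\end{equation}
Here $\delta_a$ is the Dirac measure in the variable $x$.
At stage $1$ take $U_1=\frac12e^{-|x|}\cos\theta_1$, $A_1=\{0\}$ and
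$Q_{1,0}=\cos\theta_1$.

\begin{lemma}\label{lstep}
Given the data at stage $k$ there is a $c_k>0$ with the following property.
Let $0<\eps_k\leq1$.
Let $t_k>0$ be so small that the intervals $[a-2t_k,a+2t_k]$, $a\in A_k$, are
disjoint and their union $E_k$ lies in
$(-1/2,1/2)\setminus\bigcup_{j<k}\supp\nu_j$.
Then the data can be continued to stage $k+1$ with
\[
\nu_k(x)=t_k^{-1/2}\sum_{a\in A_k}\kappa\big((x-a)/t_k\big)
\qquad\mbox{and}\qquad
|U_{k+1}-U_k|+|F_k|\leq c_k\,\eps_k^{-1}\,\one_{E_k}(x).
\]
\end{lemma}

\begin{proof}
The construction is made separately on each interval.
So translate $a$ to $0$ and write $t$, $\eps$, $Z$, $M$, $Q$ for $t_k$,
$\eps_k$, $Z_k$, $M_k$, $Q_{k,a}$, and $\nu(x)=t^{-1/2}\kappa(x/t)$.

First, choose $P\in\ct_k$ with $\partial_{\theta_k}P=Q$ and set
$W=U_k(0,\cdot\,)\in\ct_k$.
Define
\[
G=2\eps^{-1}(\partial_{\theta_k}W-P)\cos\theta_{k+1},\qquad R=Q+M(W+G).
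\]
Then $G\in\ct^0_{k+1}$ and
\[
Z(W+G)=\partial_{\theta_k}W+\partial_{\theta_k}G
-2(\partial_{\theta_k}W-P)\sin^2\theta_{k+1}.
\]
The mean of this function in $\theta_{k+1}$ is $P$.
So the mean of $M(W+G)$ is $-\partial_{\theta_k}P=-Q$.
Hence $R\in\ct^0_{k+1}$.
The degrees of $G$ and $R$ are bounded independently of $\eps$, their
coefficients are $O(\eps^{-1})$, and neither depends on $t$.

Secondly, let $\lambda_0$ be the continuous function which is $1$ for
$|x|\leq t$, is $0$ for $|x|\geq2t$ and is linear in between.
Set $\mu=\frac12(\delta_t+\delta_{-t})$ and
\[
\lambda_1=\tfrac12|x|*(\delta_0-\nu^2),\qquad
\lambda_2=\tfrac12|x|*(\nu^2-\mu).
\]
Each of $\delta_0$, $\nu^2\,dx$ and $\mu$ is an even probability measure on
$[-t,t]$.
Therefore $\lambda_1$ and $\lambda_2$ are Lipschitz, are supported in $[-t,t]$
and are bounded by $t$.
Moreover, $\lambda_1''=\delta_0-\nu^2$ and $\lambda_2''=\nu^2-\mu$.

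Thirdly, define $V=\lambda_0G+\lambda_1Q+\lambda_2R$.
Then
\[
-\partial_x^2V=-\delta_0\,Q-\nu^2M(W+G)+\mu\,R-\lambda_0''\,G .
\]
Since $\lambda_0=1$ on $\supp\nu$ it follows that
\begin{equation}\label{eV}
\delta_0\,Q+\nu^2MU_k+(I-\partial_x^2+\nu^2M)V=F+\mu\,R-\lambda_0''\,G ,
\end{equation}
where
\[
F=V+\nu^2\,M\big((U_k-W)+\lambda_1Q+\lambda_2R\big).
\]
Now $\nu^2\leq t^{-1}$, and $M(U_k-W)=O(t)$ on $\supp\nu$ because $U_k$ is a
profile.
So $V$ and $F$ are $O(\eps^{-1})$, uniformly in $t$, and vanish for $|x|>2t$.
The last two terms in (\ref{eV}) are sums of Dirac measures at $\pm t$ and
$\pm2t$ with coefficients in $\ct^0_{k+1}$.
These four points lie outside $\supp\nu$.

Finally, let $U_{k+1}-U_k$ and $F_k$ be the sums of the functions $V$ and $F$
over the intervals, and let $A_{k+1}=A_k+\{\pm t_k,\pm2t_k\}$.
Since $\nu_j^2M_jV=0$ for $j<k$, equation (\ref{estage}) at stage $k+1$ follows
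from (\ref{eV}).
\end{proof}

Apply the lemma repeatedly, with parameters still to be chosen.
The $\nu_k$ have disjoint supports and $U_n=U_{k+1}$ on $\supp\nu_k$ for all
$n>k$.
Define
\[
B_k=\eps_k\,t_k^{-1/2},\qquad
\beta_k(r)=c_k\,\eps_k^{-1}|E_k|^{1/r}
=c_k\,(4\card A_k)^{1/r}\,B_k^{-1}\,t_k^{1/r-1/2}.
\]
Note that $c_k$ and $A_k$ are determined before $\eps_k$ and $t_k$ are chosen,
and that $\beta_k(r)$ increases with $r$ since $|E_k|\leq1$.

\begin{prop}\label{pembed}
Let $d\geq3$ and suppose $\sum_k\beta_k(1)\leq1/10$.
Then there are smooth vector fields $w_k$ on $\Ri^d$, orthogonal to $e_1$ and
with disjoint supports, such that
\begin{equation}\label{ew}
|w_k|\leq2^{-k},\qquad|\nabla w_k|\leq2B_k\,\one_{E_k}(x)
\end{equation}
and the following holds.
If $\sigma$ has the two columns $e_1$ and $w=\sum_kw_k$ then
$C=\sigma\sigma^T\in C^1_b(\Ri^d)$, and $C_c^\infty(\Ri^d)$ is not a core for
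$H_p$ for any $1<p<\infty$ with $\sum_k\beta_k(p')<\infty$.
\end{prop}

\begin{proof}
Fix a non-negative $\rho\in C_c^\infty(\Ri^{d-1})$ of integral one.
Set $z_k=y_1$ for odd $k$ and $z_k=y_2$ for even $k$.
Given frequencies $1=\xi_0\leq\xi_1\leq\xi_2\leq\ldots$ and a profile $F$
define
\[
F^\sharp(x,y)=\rho(y)\,F(x,\xi_1z_1,\xi_2z_2,\ldots).
\]
Further set
\[
D_k=\xi_k^{-1}\partial_{z_k}
+\eps_k\sin(\xi_{k+1}z_{k+1})\,\xi_{k+1}^{-1}\partial_{z_{k+1}}
\]
and define $w_k$ by $w_k\cdot\nabla=\nu_k(x)D_k$.
Then
\begin{equation}\label{ew2}
|w_k|\leq2\,\xi_k^{-1}\nu_k ,\qquad
|\nabla w_k|\leq\eps_k\nu_k+2\,\xi_k^{-1}|\nu_k'| ,
\end{equation}
and $\eps_k\nu_k\leq B_k$.

First we compare $D_k$ with $Z_k$.
Consider a smooth function of $y,\theta_1,\ldots,\theta_{k+1}$ evaluated at
$\theta_j=\xi_jz_j$.
For $i\in\{k,k+1\}$ the operator $\xi_i^{-1}\partial_{z_i}$ acts on it as
\[
\partial_{\theta_i}+\xi_i^{-1}\partial_{z_i}
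+\sum_{j<i,\ i-j\ {\rm even}}(\xi_j/\xi_i)\,\partial_{\theta_j},
\]
where $\partial_{z_i}$ now refers only to the explicit dependence on $y$.
For $i=k$ there is no derivative in $\theta_{k+1}$, because $z_k$ and $z_{k+1}$
are different coordinates.
This is the reason for the assumption $d\geq3$.
Every coefficient after the first is at most $\xi_{k-1}/\xi_k$.
Hence the function
\[
g_k=\nu_k^2\,\big(D_k^*D_kU_{k+1}^\sharp-(M_kU_{k+1})^\sharp\big),
\]
which is supported in $E_k\times\supp\rho$, satisfies
$\|g_k\|_\infty\leq c_k'\,\xi_{k-1}/\xi_k$ with $c_k'$ independent of all the
frequencies.
Similarly, if $Q_{k,a}=\partial_{\theta_k}P$ then
$Q_{k,a}^\sharp=\xi_k^{-1}\partial_{z_k}P^\sharp+O(\xi_{k-1}/\xi_k)$.
So after an integration by parts, and an increase of $c_k'$, the measure
$\Lambda_k=\sum_{a\in A_k}\delta_a\,Q^\sharp_{k,a}$ satisfies
\[
|\Lambda_k(\varphi)|\leq c_k'\,(\xi_{k-1}/\xi_k)\,\|\varphi\|_{C^1_b}
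\]
for all $\varphi\in C_c^\infty(\Ri^d)$.

Secondly we choose the frequencies.
By these estimates and (\ref{ew2}) one can take $\xi_1,\xi_2,\ldots$
successively so large that (\ref{ew}) is valid and
\[
\|w_kw_k^T\|_{C^1_b}\leq2^{-k},\qquad
\|g_k\|_1+\|g_k\|_\infty\leq2^{-k}/10,\qquad
|\Lambda_k(\varphi)|\leq2^{-k}\|\varphi\|_{C^1_b}.
\]
Since $\|U_1^\sharp\|_1\geq\int\rho(y)\cos^2(\xi_1y_1)\,dy\to1/2$ as
$\xi_1\to\infty$, one can also arrange that $\|U_1^\sharp\|_1\geq1/3$.
The supports of the $w_k$ are disjoint, so $C=e_1e_1^T+\sum_kw_kw_k^T$, and the
series converges in $C^1_b$.

Thirdly we pass to the limit.
Set $H^{(n)}=-\partial_x^2+\sum_{k<n}\nu_k^2D_k^*D_k$.
Since $U_n=U_{k+1}$ on $\supp\nu_k$ for $k<n$, it follows from (\ref{estage})
that
\[
(U_n^\sharp,(I+H^{(n)})\varphi)
=\sum_{k<n}(F_k^\sharp+g_k,\varphi)+\Lambda_n(\varphi)
\]
for all $\varphi\in C_c^\infty(\Ri^d)$.
By Lemma~\ref{lstep} the $L_r$-norms of $U_{k+1}^\sharp-U_k^\sharp$ and of
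$F_k^\sharp$ are at most $\beta_k(r)\|\rho\|_r$.
Suppose $\sum_k\beta_k(p')<\infty$.
Then $u=\lim U_n^\sharp$ and $f=\sum_k(F_k^\sharp+g_k)$ exist in
$L_1\cap L_{p'}$ and
\begin{equation}\label{enorm}
\|f\|_1\leq\tfrac15<\tfrac13-\tfrac1{10}\leq\|u\|_1 .
\end{equation}
Moreover, $H^{(n)}\varphi\to H_0\varphi$ uniformly.
Hence $(u,(I+H_0)\varphi)=(f,\varphi)$ for all test functions.
If these formed a core for $H_p$ one would have $u=(I+H_{p'})^{-1}f$.
But this resolvent is contractive for the $L_1$-norm, which contradicts
(\ref{enorm}).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{troot}.II and~\ref{tend}]
In each case we fix exponents $r_k\geq1$ and choose $\eps_k$ and $t_k$
inductively so that
\begin{equation}\label{ebeta}
\beta_k(r_k)\leq2^{-k}/10 .
\end{equation}
Proposition~\ref{pembed} then shows that the core property fails whenever
$p'\leq r_k$ for all large $k$.

{\em Case 1}. Theorem~\ref{troot}.II.
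The hypothesis states that $0\leq1/2-1/q<1/p'$.
Choose $\alpha$ with $1/2-1/q<\alpha<1/p'$ and set $r_k=p'$ and
$\eps_k=t_k^\alpha$.
Then $\beta_k(p')$ is a multiple of $t_k^{1/p'-\alpha}$ and $B_k|E_k|^{1/q}$ is
a multiple of $t_k^{\alpha-1/2+1/q}$.
Both powers are positive.
So for small $t_k$ one has (\ref{ebeta}) and $B_k|E_k|^{1/q}\leq2^{-k}$.
By (\ref{ew}) the series $\sum_kw_k$ converges in $W^{1,q}_\loc$.

{\em Case 2}. Theorem~\ref{tend}.I.
Set $r_k=2-1/k$ and $\eps_k=2^{-k}t_k^{1/2}$, so that $B_k=2^{-k}$.
Since $1/r_k>1/2$, condition (\ref{ebeta}) holds for small $t_k$.
The series $\sum_kw_k$ converges in $C^1_b$.
If $p>2$ then $p'\leq r_k$ for all large $k$.

{\em Case 3}. Theorem~\ref{tend}.II.
We may assume $\Phi(s)\geq s^2$.
Set $r_k=2$.
Then $\beta_k(2)=c_k(4\card A_k)^{1/2}B_k^{-1}$, and we first fix $B_k$ so large
that (\ref{ebeta}) is valid.
Next choose $t_k$ so small that $\eps_k=B_kt_k^{1/2}\leq1$ and
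$|E_k|\,\Phi(2B_k)\leq4^{-k}$.
Then $\sum_kw_k$ converges in $W^{1,2}_\loc$.
As the supports are disjoint one has
$\Phi(|\nabla\sigma|)\leq\Phi(0)+\sum_k\Phi(2B_k)\one_{E_k}(x)$, and this
function is locally integrable.
\end{proof}

In these examples $C^{1/2}=e_1e_1^T+|w|^{-1}ww^T$ is a Lipschitz function of
$w$.
So the range in Theorem~\ref{troot} does not improve if one insists on the
symmetric square root.
Moreover, Theorem~\ref{tend}.II with $\Phi(s)=e^s$, together with
Theorem~\ref{troot}.I, gives an operator with $C^1_b$-coefficients which has
the core property for every $1<p<2$ but is not essentially self-adjoint.

\section{Semigroup invariance}\label{S5}

Finally assume $c_{kl}\in W^{1,\infty}(\Ri^d)$.
Let $Y_k$ be the closure in $L_2(\Ri^d)$ of $\sum_lc_{kl}\partial_l$ on the test
functions and let $T^{(k)}$ be the group it generates.
Theorem~1.1 of \cite{ERS} states that Condition~I below always implies
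Condition~II, and that the converse holds if $\Omega$ is open with a locally
Lipschitz boundary or if $C_c^\infty(\Ri^d)$ is a core for $H$.
In \cite{ERS2} a core for any one of the $H_p$ is shown to suffice.
The criteria of Section~\ref{S3} therefore have the following consequence, for
which we include the short argument.

\begin{cor}\label{cflow}
Suppose $c_{kl}\in W^{1,\infty}(\Ri^d)$ and that either $C\in W^{2,p}_\loc$ for
some $p>1$, or $C=\sigma\sigma^T$ with $\sigma\in W^{1,q}_\loc$ for some $q>2$.
Then for each measurable $\Omega\subseteq\Ri^d$ the following are equivalent.
\begin{tabel}
\item $L_2(\Omega)$ is invariant under the semigroup $S$.
\item $L_2(\Omega)$ is invariant under each of the groups
$T^{(1)},\ldots,T^{(d)}$.
\end{tabel}
\end{cor}

\begin{proof}
By Theorem~\ref{tmain}.I or Theorem~\ref{troot}.I there is a $p$ with
$1<p<\infty$ such that $C_c^\infty(\Ri^d)$ is a core for $H_p$.
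Assume Condition~II.
Then multiplication by $\one_\Omega$ commutes with each $Y_k$ (see \cite{ERS},
Section~2).
Hence for all $\varphi,\psi\in C_c^\infty(\Ri^d)$
\[
(H_0\psi,\one_\Omega\varphi)=\sum_k(Y_k^*\partial_k\psi,\one_\Omega\varphi)
=\int_\Omega\nabla\psi\cdot C\nabla\varphi
=(\psi,\one_\Omega H_0\varphi),
\]
where the last step uses the symmetry of the integral in $\varphi$ and $\psi$.
By the core property the equality of the outer terms extends to all
$\psi\in D(H_p)$.
So $\one_\Omega\varphi=(I+H_{p'})^{-1}\one_\Omega(I+H_0)\varphi$, and by
consistency one may replace $p'$ by $p$.
Thus $\one_\Omega$ commutes with $(I+H_p)^{-1}$ on the dense subspace
$(I+H_0)C_c^\infty(\Ri^d)$ of $L_p(\Ri^d)$.
It therefore commutes with $S$.
\end{proof}

\begin{thebibliography}{ERS2}

\bibitem[BCC]{BCC}
Bonicatto, P., Ciampa, G., and Crippa, G., A regularity result for the
Fokker--Planck equation with non-smooth drift and diffusion. arXiv:2310.12625.

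\bibitem[CMP]{CMP}
Campiti, M., Metafune, G., and Pallara, D., Degenerate self-adjoint evolution
equations on the unit interval. {\em Semigroup Forum} {\bf 57} (1998), 1--36.

\bibitem[CDL]{CDL}
Crippa, G., and De Lellis, C., Estimates and regularity results for the
DiPerna--Lions flow. {\em J. Reine Angew. Math.} {\bf 616} (2008), 15--46.

\bibitem[DL]{DL}
DiPerna, R.J., and Lions, P.-L., Ordinary differential equations, transport
theory and Sobolev spaces. {\em Invent. Math.} {\bf 98} (1989), 511--547.

\bibitem[Do]{Do}
Do, T.D., Degenerate elliptic operators in $L_p$-spaces with complex
$W^{2,\infty}$-coefficients. arXiv:1607.06881.

\bibitem[ERS1]{ERS}
ter Elst, A.F.M., Robinson, D.W., and Sikora, A., Flows and invariance for
elliptic operators. arXiv:0903.5482.

\bibitem[ERS2]{ERS2}
ter Elst, A.F.M., Robinson, D.W., and Sikora, A., Flows and invariance for
degenerate elliptic operators. {\em J. Aust. Math. Soc.} {\bf 90} (2011),
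317--339.

\bibitem[Fre]{Fre}
Frehse, J., Essential selfadjointness of singular elliptic operators.
{\em Bol. Soc. Brasil. Mat.} {\bf 8} (1977), 87--107.

\bibitem[FOT]{FOT}
Fukushima, M., Oshima, Y., and Takeda, M., {\em Dirichlet forms and symmetric
Markov processes}. De Gruyter, Berlin, 1994.

\bibitem[Haj]{Haj}
Haj{\l}asz, P., Sobolev spaces on an arbitrary metric space.
{\em Potential Anal.} {\bf 5} (1996), 403--415.

\bibitem[Kat]{Kat}
Kato, T., Schr\"odinger operators with singular potentials.
{\em Israel J. Math.} {\bf 13} (1972), 135--148.

\bibitem[LBL]{LBL}
Le Bris, C., and Lions, P.-L., Existence and uniqueness of solutions to
Fokker--Planck type equations with irregular coefficients.
{\em Comm. Partial Differential Equations} {\bf 33} (2008), 1272--1317.

\bibitem[LL]{LL}
Li, H., and Luo, D., Quantitative stability estimates for Fokker--Planck
equations. arXiv:1701.00566.

\bibitem[LM]{LM}
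Li, H., and Mu, L., Well-posedness and quantitative stability for degenerate
Fokker--Planck equations with rough coefficients. arXiv:2611.01894.

\bibitem[LV]{LV}
Lions, P.-L., and Villani, C., R\'egularit\'e optimale de racines carr\'ees.
{\em C. R. Acad. Sci. Paris S\'er. I} {\bf 321} (1995), 1537--1541.

\bibitem[MS]{MS}
Modena, S., and Sz\'ekelyhidi, L., Non-uniqueness for the transport equation
with Sobolev vector fields. {\em Ann. PDE} {\bf 4} (2018), article 18.

\bibitem[Ouh]{Ouh}
Ouhabaz, E.M., {\em Analysis of heat equations on domains}.
Princeton University Press, Princeton, 2005.

\bibitem[PS]{PS}
Perel'muter, M.A., and Semenov, Yu.A., Essential self-adjointness of
second-order elliptic operators with measurable coefficients.
{\em Ukrainian Math. J.} {\bf 37} (1985).

\bibitem[Rob]{Rob}
Robinson, D.W., Commutator theory on Hilbert space.
{\em Canad. J. Math.} {\bf 39} (1987), 1235--1280.

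\bibitem[RZ]{RZ}
R\"ockner, M., and Zhang, X., Weak uniqueness of Fokker--Planck equations with
degenerate and bounded coefficients. {\em C. R. Math. Acad. Sci. Paris}
{\bf 348} (2010), 435--438.

\bibitem[Sei]{Sei}
Seis, C., A quantitative theory for the continuity equation. arXiv:1602.02931.

\bibitem[Tre]{Tre}
Trevisan, D., Well-posedness of multidimensional diffusion processes with
weakly differentiable coefficients. arXiv:1507.01357.

\end{thebibliography}

\end{document}
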